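\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\medskip\noindent{\it Proof --- }}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf On the separation of variables for the quantum Steklov--Lyapunov top and the Rubanovsky gyrostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the joint spectral problem of the quantum Steklov--Lyapunov top on $e(3)$, and of its gyrostatic extension, for every monopole charge. A pair of numbers is a joint eigenvalue if and only if an explicit second order differential equation has no Stokes phenomenon at infinity. Outside an explicit lattice of gyrostatic parameters the spectrum is simple. The eigenfunctions are then double contour integrals, and they form a complete orthogonal system whose norms are given by Sklyanin's measure. On the lattice the multiplicities are at most two.
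\end{abstract}

\section{Introduction}

Sklyanin's separation of variables \cite{Sk89,Sk95} replaces the joint spectral problem of commuting operators by one equation in one variable. Among its first applications was a spinning top \cite{Sk85}. Finding this equation is only part of the work. One must also say which of its solutions belong to the spectrum, turn them into eigenfunctions, and prove that none has been missed. For Gaudin magnets with finite-dimensional spins, eigenvalues are described by differential operators with trivial monodromy \cite{FFT,FFR}, and completeness can be tested by counting. In an infinite-dimensional Hilbert space it has to be proved analytically, as was done for the modular XXZ magnet in \cite{DKM}.

The Kirchhoff equations for a rigid body in an ideal fluid are Hamiltonian equations on the dual of $e(3)$. Steklov \cite{St} and Lyapunov \cite{Ly} found a pair of commuting quadratic Hamiltonians for them. K\"otter \cite{Ko} separated the variables in 1900, and Rubanovsky \cite{Ru} added gyrostatic terms. Modern accounts of K\"otter's solution are \cite{Ts,FB}. These Hamiltonians are quantised without ordering ambiguity, and one of them becomes a Schr\"odinger operator on the sphere with a non-constant magnetic field. K\"otter's variables, however, are algebraic functions of positions and momenta with no evident quantum counterpart.

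The closest quantum results concern the spin versions of the system. Adler, Marikhin and Shabat \cite{AMS} realised the $so(4)$ Steklov top by commuting differential operators. Skrypnyk \cite{Skr1,Skr2} diagonalised, by a modified Bethe ansatz, a family of Gaudin-type spin magnets that contains the Zhukovsky--Volterra gyrostat and the spin Steklov and Rubanovsky tops. For the original system on $e(3)$ the spectral problem has, as far as we know, remained open: neither a quantisation condition nor a formula for the eigenfunctions was available.

We settle this problem. In the notation of Section \ref{model}, the separated equation is
\begin{equation}\label{sep}
(PQ')'+\tfrac34\,uQ=\Big(4\gamma^2u^3+4\gamma m u^2+hu-k+\sum_{i=1}^3\frac{g_i^2}{u-a_i}\Big)Q,
\qquad P(u)=\prod_{i=1}^3(u-a_i).
\end{equation}
We prove that $(h,k)\in\C^2$ is a joint eigenvalue if and only if
\begin{center}
(S)\quad {\it continuation along a large circle multiplies every solution of \eqref{sep} by $(-1)^{2m+1}$.}
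\end{center}
Equivalently, both Stokes multipliers at infinity vanish. We also construct the eigenfunctions and their norms outside a lattice of values of $g$, and we show that levels can cross only on that lattice. A similar lattice of crossings is known for a single biaxial spin in a magnetic field \cite{KG}.

Two ingredients are borrowed. Writing the generating function of the Hamiltonians as a square plus a multiple of an operator $\mathsf B(u)$ is Sklyanin's idea \cite{Sk89}. Evaluating a multiple integral by discarding the contribution of infinity, so that only a diagonal pole survives, is the residue technique of \cite{DKM}; it is used in Proposition \ref{pairing}.

Section \ref{model} sets up the model. In Section \ref{integral} we pass from condition (S) to eigenfunctions and compute their scalar products. Section \ref{line} goes back from eigenfunctions to (S), which gives completeness. The main theorem is stated and proved in Section \ref{main}, and Section \ref{SL} treats the Steklov--Lyapunov top itself. Two appendices collect the notation and the classical facts that we use about \eqref{sep}.

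\section{The Rubanovsky gyrostat}\label{model}

\subsection{The model}

Fix $m\in\frac12\Z$. Let $\mathfrak h_m$ be the space of square integrable sections of the monopole bundle of charge $m$ over $S^2$, with the invariant probability measure $\dd\omega$. It carries the operators
\[
[J_i,J_j]=\ii\epsilon_{ijk}J_k,\quad [J_i,x_j]=\ii\epsilon_{ijk}x_k,\quad [x_i,x_j]=0,\qquad x\cdot x=1,\quad x\cdot J=m,
\]
and contains each spin $\ell=|m|,|m|+1,\dots$ once. Dot products are always bilinear.

Let $a_1<a_2<a_3$ be real with sum zero, $A=\mathrm{diag}(a_i)$ and $P(u)=u^3+pu+r$. Let $\gamma\neq0$ be real and $g\in\R^3$. The Hamiltonians are
\begin{align*}
H&=J\cdot J-2\gamma\,x\cdot AJ-3\gamma^2\,x\cdot A^2x+4\gamma\,g\cdot x,\\
K&=J\cdot AJ+2\gamma\,x\cdot A^2J+\gamma^2\,x\cdot A^3x-2g\cdot(J+\gamma Ax).
\end{align*}
For $g=0$ these are, up to constants, the Hamiltonians of Lyapunov and of Steklov. With $M=J+\gamma(2u+A)x$, their generating function is
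\begin{equation}\label{T}
T(u)=\sum_i\Big\{(u-a_i)M_i^2+2g_iM_i+\frac{g_i^2}{u-a_i}\Big\}=\tau(u)+uH-K,
\end{equation}
where $\tau(u)=4\gamma^2u^3+4\gamma mu^2+\sum_ig_i^2/(u-a_i)$. The condition $\sum a_i=0$ only fixes the origin of $u$. Equation \eqref{sep} reads
\[
\mathcal LQ=(hu-k)Q,\qquad \mathcal L=\partial_uP\partial_u+\tfrac34u-\tau .
\]
In Sections \ref{model}--\ref{line} we allow $g\in\C^3$. Eigenfunctions are understood to be smooth sections.

Two symmetries leave \eqref{sep} unchanged. The substitution $x\to-x$ identifies the model $(m,\gamma,g)$ with the \emph{antipodal} model $(-m,-\gamma,g)$. For real $g$, complex conjugation maps it to the \emph{dual} model $(-m,-\gamma,-g)$.

\subsection{The complex sphere}

The sums $\sum_ia_i^n/P'(a_i)$ equal $0,0,1,0,-p$ for $n=0,\dots,4$. Choose $c\in\C^3$ with $c_i^2=1/P'(a_i)$ and put
\[
e_+=c,\qquad e_0=Ac,\qquad e_-=A^2c+\tfrac p2c .
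\]
Then $e_0\cdot e_0=e_+\cdot e_-=1$, the other products vanish, and
\begin{equation}\label{Ae}
Ae_+=e_0,\qquad Ae_0=e_--\tfrac p2e_+,\qquad Ae_-=-\tfrac p2e_0-re_+ .
\end{equation}
We call $c$ \emph{admissible} if $\ii\,e_0\times e_+=e_+$. Four choices of signs are admissible. They differ by changing two signs, so they span $\C^3$ and add up to zero. Fix one of them, and write $v_\alpha=e_\alpha\cdot v$ for $\alpha\in\{+,0,-\}$. For $v=J$ or $x$, the non-zero commutators are
\begin{equation}\label{comm}
[J_0,v_\pm]=\pm v_\pm,\qquad [J_\pm,v_\mp]=\pm v_0,\qquad [J_\pm,v_0]=\mp v_\pm .
\end{equation}
We also set
\[
\Theta=c\cdot g,\qquad \kappa=\tfrac12-m+\Theta,\qquad \rho(u)=\prod_i(u-a_i)^{c_ig_i},\qquad
G=P\frac{\rho'}{\rho}=\Theta\big(u^2+\tfrac p2\big)+g_0u+g_- .
\]

The complex sphere $x\cdot x=1$ is $SL_2(\C)/\C^*$. An \emph{entire section} is a holomorphic function $\Psi$ of $(z_{ab})\in SL_2(\C)$ that is multiplied by $\lambda^{2m}$ when the columns are multiplied by $\lambda$ and $\lambda^{-1}$. Entire sections are determined by their restrictions to the real sphere, and complex rotations act on them. Our frame is a complex rotation of the standard one. We may therefore assume that $J$ acts by left translations and that
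\[
x_+=-2z_{21}z_{22},\qquad x_0=-z_{11}z_{22}-z_{12}z_{21},\qquad x_-=z_{11}z_{12}.
\]
Put $t=x_+$, $\xi=z_{11}/z_{21}$ and $\eta=z_{12}/z_{22}$, so that
\[
x_0=1+t\xi=-1+t\eta,\qquad x_-=-\xi-\tfrac12t\xi^2 .
\]
The charts $(\xi,t)\in\C^2$ and $(\eta,t)\in\C^2$ cover the complex sphere. On $z_{21}^{-2m}\Psi$ the operators $J_\alpha$ act by
\[
\mathsf j_+=-\partial_\xi,\qquad \mathsf j_0=-\xi\partial_\xi+t\partial_t+m,\qquad
\mathsf j_-=\tfrac12\xi^2\partial_\xi-\xi(t\partial_t+m)-\partial_t .
\]
We represent a section by the function $\psi$ defined by
\begin{equation}\label{gauge}
\Psi=z_{21}^{2m}\exp\big\{\gamma\big(x_-+\tfrac p2x_+\big)\big\}\,\psi .
\end{equation}
Thus $\Psi$ is entire exactly when $\psi$ is entire in $(\xi,t)$ and $t^{2m}\psi$ is entire in $(\eta,t)$.

For an entire function $\phi$ on the complex sphere,
\begin{equation}\label{mean}
\int_{S^2}\phi\,\dd\omega=\frac12\int_{-1}^1[t^0]\phi\;\dd x_0 ,
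\end{equation}
where $[t^0]$ is the constant term of the Laurent expansion in $t$ at fixed $x_0$. Indeed, the left side is invariant under complex rotations, and in the standard frame \eqref{mean} is integration in cylindrical coordinates.

\begin{lemma}\label{entire}
Every eigenfunction of $H$ is an entire section.
\end{lemma}

\Proof Let $\Psi_\ell$ be its spin $\ell$ component and $r_L=\sup_{\ell\ge L}\|\Psi_\ell\|$. The operator $H-J\cdot J$ has order one and changes $\ell$ by at most two. The eigenvalue equation therefore gives $r_L\le (C/L)\,r_{L-2}$ for large $L$, so $r_L$ decays faster than any exponential. Each $\Psi_\ell$ is a matrix coefficient of the spin $\ell$ representation. On a compact subset of $SL_2(\C)$ it is bounded by $C^{\ell+1}\|\Psi_\ell\|$. Hence $\sum\Psi_\ell$ converges locally uniformly. \qed

\subsection{The basic operator relation}

From now on all operators act on $\psi$. By \eqref{Ae}, \eqref{comm} and \eqref{gauge},
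\[
M_+=\mathsf j_++2\gamma(ux_++x_0),\qquad M_0=\mathsf j_0+2\gamma ux_0,\qquad
M_-=\mathsf j_-+\gamma(2ux_--px_0-rx_+).
\]
Put $\beta=uM_+-M_0$ and $N=M_--(u^2+\frac p2)M_++\frac u2\beta$, and define
\[
\mathsf B(u)=\beta+\Theta+\tfrac12=(\xi-u)\partial_\xi-t\partial_t+\kappa+2\gamma u^2t,\qquad
\mathsf C(u)=2N-\big(\Theta+\tfrac32\big)u-2g_0 .
\]

\begin{prop}\label{fact}
With $P$ and $G$ evaluated at $u$,
\begin{equation}\label{factor}
T(u)=PM_+^2+(P'+2G)M_++2\gamma Pt+G'+\frac{G^2}P+\tfrac34u+\mathsf C(u)\,\mathsf B(u).
\end{equation}
\end{prop}

\Proof We have $M=M_-e_++M_0e_0+M_+e_-$. With braces for anticommutators, \eqref{Ae} gives
\[
\sum_i(u-a_i)M_i^2=\{M_-,\beta\}+uM_0^2+\tfrac p2\{M_0,M_+\}+rM_+^2=PM_+^2+\{N,\beta\}.
\]
From \eqref{comm},
\[
[\beta,M_+]=-M_+-2\gamma(ux_+-x_0),\qquad
[\beta,M_-]=M_-+uM_0+\gamma\big((2u^2+p)x_0+(pu+2r)x_+\big).
\]
Hence $[\beta,N]=N+P'M_+-\frac32u\beta+2\gamma Pt$, and
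\[
\{N,\beta\}=\big(2N-\tfrac32u\big)\big(\beta+\tfrac12\big)+P'M_++2\gamma Pt+\tfrac34u .
\]
The remaining terms of \eqref{T} are
\[
2g\cdot M=2\Theta N+2GM_+-(\Theta u+2g_0)\beta,\qquad
\sum_i\frac{g_i^2}{u-a_i}=\frac{G^2}P-\Theta^2u-2\Theta g_0 .
\]
Adding up and using $G'=2\Theta u+g_0$ gives \eqref{factor}. \qed

\section{The integral representation and orthogonality}\label{integral}

\subsection{The kernel}

For $t\ne0$ define, locally,
\[
\Phi(u_1,u_2)=\rho(u_1)\rho(u_2)\,\varphi,\qquad
\varphi=t^{\kappa}\exp\big\{2\gamma\big[(u_1+u_2)x_0-u_1u_2t\big]\big\}.
\]
We write $\mathcal L_j$ for $\mathcal L$ acting in $u_j$.

\begin{prop}\label{kernel}
One has $(u_jH-K)\Phi=\mathcal L_j\Phi$ for $j=1,2$. Moreover $[H,K]=0$.
\end{prop}

\Proof Differentiation gives
\[
\mathsf B(u)\varphi=2\gamma t(u-u_1)(u-u_2)\varphi,\qquad M_+\big|_{u=u_1}\varphi=\partial_{u_1}\varphi .
\]
Since $\partial_uM_+=2\gamma t$, it follows that $M_+^2|_{u=u_1}\varphi=\partial_{u_1}^2\varphi-2\gamma t\varphi$. Now \eqref{factor} at $u=u_1$ yields
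\[
T(u_1)\varphi=\big[(\partial_{u_1}+G/P)P(\partial_{u_1}+G/P)+\tfrac34u_1\big]\varphi .
\]
This is the claim for $j=1$, and $\Phi$ is symmetric in $u_1,u_2$.

Define operators $\mathcal H,\mathcal K$ in the variables $u_1,u_2$ by $\mathcal L_j=u_j\mathcal H-\mathcal K$. Then $H\Phi=\mathcal H\Phi$ and $K\Phi=\mathcal K\Phi$. Also $0=[\mathcal L_1,\mathcal L_2]=(u_2-u_1)[\mathcal H,\mathcal K]$. So the differential operator $[H,K]$ annihilates $t^\kappa\ee^{\lambda x_0+\mu t}$ for an open set of $(\lambda,\mu)$, and must vanish. \qed

For real $g$, the operator $H$ is symmetric and elliptic, and $K$ is symmetric on the finite-dimensional eigenspaces of $H$. Thus $\mathfrak h_m$ has an orthonormal basis of joint eigenfunctions.

\subsection{The eigenfunctions}

Assume (S). By Appendix \ref{app}, equation \eqref{sep} has solutions $Q_\pm$ with
\begin{equation}\label{fpm}
\rho Q_+=\ee^{2\gamma u}u^{\kappa+2m-2}f_+(u),\qquad \rho Q_-=\ee^{-2\gamma u}u^{\kappa-2}f_-(u),
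\end{equation}
where $f_\pm$ are holomorphic for $R<|u|\le\infty$, $R=\max|a_i|$, and $f_\pm(\infty)=1$. Expand
\[
\ee^{2\gamma x_0u}\rho(u)Q_\pm(u)=\sum_{n\in\Z}y_n^\pm(x_0)\,u^{\kappa-1-n},
\]
and define
\begin{equation}\label{psi}
\psi_{h,k}=\sum_{n\in\Z}\frac{(-2\gamma t)^n}{\Gamma(n+1-\kappa)}\,F_n(x_0),\qquad
F_n=y^+_{n+1}y^-_n-y^+_ny^-_{n+1}.
\end{equation}

Let $\mathcal C$ be the following two-dimensional cycle. The product $w=u_1u_2$ runs over a Hankel contour in $|w|>R^2$ whose ends go to infinity along $\gamma tw>0$. For each $w$, the variable $u_1$ runs over the circle $|u_1|=|w|^{1/2}$.

\begin{prop}\label{construct}
Assume {\rm(S)}. The series \eqref{psi} defines an entire section $\Psi_{h,k}$. Up to a non-zero constant factor,
\begin{equation}\label{int}
\psi_{h,k}=\iint_{\mathcal C}\Phi(u_1,u_2)\,(u_1-u_2)\,Q_+(u_1)Q_-(u_2)\,\dd u_1\dd u_2 .
\end{equation}
It satisfies $H\Psi_{h,k}=h\Psi_{h,k}$ and $K\Psi_{h,k}=k\Psi_{h,k}$. If $\kappa\notin\Z$, it is not zero.
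\end{prop}

\Proof By \eqref{fpm}, with integrals over a large circle,
\[
y_n^-=\oint\ee^{2\gamma t\xi u}u^{n-2}f_-\frac{\dd u}{2\pi\ii},\qquad
y_n^+=\oint\ee^{2\gamma t\eta u}u^{n+2m-2}f_+\frac{\dd u}{2\pi\ii}.
\]
Let $f=\sum f_ju^{-j}$ be holomorphic at infinity, and let $z$ stay in a compact set. The integral $\oint\ee^{zu}u^{-L-1}f\,\dd u/2\pi\ii$ is $O(C^{|L|})$ for $L<0$. For $L\ge0$ it equals $\sum_jf_jz^{L+j}/(L+j)!$, which is $z^L/L!$ times an entire function bounded uniformly in $L$.

Hence $F_n=O(C^n)$ as $n\to+\infty$. Further, $F_n$ is divisible by $(t\xi)^{-n}$ if $n\le0$, and by $(t\eta)^{-n-2m}$ if $n\le-2m$. As $n\to-\infty$,
\[
F_n=(t\xi)^{-n}(t\eta)^{-n-2m}\,O\big(C^{|n|}/|n|!^2\big),\qquad
1/\Gamma(n+1-\kappa)=O\big(C^{|n|}|n|!\big).
\]
Since $t\eta=2+t\xi$, the terms of \eqref{psi} are entire in $(\xi,t)$ and the series converges locally uniformly. The same is true of $t^{2m}\psi_{h,k}$ in $(\eta,t)$. So $\Psi_{h,k}$ is an entire section.

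The integrand of \eqref{int} is $w^\kappa$ times a single-valued function of $u_1,u_2$. It is $O(\exp(-2|\gamma tw|+C|w|^{1/2}))$ at the ends of $\mathcal C$. We have $\dd u_1\dd u_2=(\dd u_1/u_1)\,\dd w$ and, with $u_2=w/u_1$,
\begin{equation}\label{Fgen}
\oint\frac{\dd u_1}{2\pi\ii u_1}(u_1-u_2)\,\ee^{2\gamma x_0(u_1+u_2)}(\rho Q_+)(u_1)(\rho Q_-)(u_2)=\sum_nF_n\,w^{\kappa-1-n}.
\end{equation}
By the bounds on $F_n$, the series of absolute values is $O(\ee^{C|w|^{1/2}})$. We may thus integrate term by term with Hankel's formula $\int\ee^{zw}w^{-s}\dd w=2\pi\ii\,z^{s-1}/\Gamma(s)$, where $z=-2\gamma t$. This proves \eqref{int}.

Proposition \ref{kernel} gives
\[
(u_1-u_2)H\Phi=(\mathcal L_1-\mathcal L_2)\Phi,\qquad
(u_1-u_2)K\Phi=(u_2\mathcal L_1-u_1\mathcal L_2)\Phi .
\]
The operator $\mathcal L$ is formally symmetric, and Stokes' theorem on $\mathcal C$ produces no boundary term. Moving $\mathcal L_j$ onto $Q_\pm$ replaces it by $hu_j-k$. This gives the eigenvalue equations for $t\neq0$, and hence everywhere.

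Finally, $y^-_{1-j}=(2\gamma t\xi)^j/j!+O(t^{j+1})$ for $j\ge0$. Therefore
\[
\psi_{h,k}\big|_{t=0}=-\frac1{\Gamma(1-\kappa)}\sum_{j\ge0}\frac{(\kappa)_j}{j!}\,y^+_{-j}(1)\,\xi^j .
\]
The number $y^+_{-j}(1)$ is the coefficient of $u^{j-1}$ in $\ee^{4\gamma u}u^{2m-2}f_+$. This function has an essential singularity at infinity, so these numbers are not all zero. \qed

\subsection{The scalar products}

Let $\Psi^\vee_{h,k}$ be the section \eqref{psi} for the dual model, built with the same $c$. Passing to the dual model replaces $\kappa$ by $1-\kappa$, $\rho$ by $\rho^{-1}$, $Q_\pm$ by $Q_\mp$, and the prefactor in \eqref{gauge} by its inverse. So $\Psi\Psi^\vee=\psi\psi^\vee$ is an entire function.

\begin{prop}\label{pairing}
Let $(h,k)$ and $(\tilde h,\tilde k)$ satisfy {\rm(S)}, with solutions $Q_\pm$ and $\tilde Q_\pm$. Then
\begin{equation}\label{scal}
\int_{S^2}\Psi_{h,k}\Psi^\vee_{\tilde h,\tilde k}\,\dd\omega
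=\frac{\sin\pi\kappa}{4\pi\gamma}\oint\!\!\oint(u_2-u_1)\,(Q_+\tilde Q_+)(u_1)\,(Q_-\tilde Q_-)(u_2)\,\frac{\dd u_1\dd u_2}{(2\pi\ii)^2},
\end{equation}
where both contours are large circles. This vanishes if $(h,k)\ne(\tilde h,\tilde k)$.
\end{prop}

\Proof The reflection formula for $\Gamma$ gives $[t^0]\psi\psi^\vee=\pi^{-1}\sin\pi\kappa\sum_nF_nF^\vee_{-n}$. We use \eqref{Fgen} for both factors and then \eqref{mean}. The left side of \eqref{scal} becomes
\[
\frac{\sin\pi\kappa}{\pi}\oint\frac{\dd w}{2\pi\ii}\oint\frac{\dd u_1}{2\pi\ii u_1}\oint\frac{\dd v_1}{2\pi\ii v_1}\;
\Omega\;\frac{\ee^{2\gamma\Delta}-\ee^{-2\gamma\Delta}}{4\gamma\Delta}.
\]
Here $u_1u_2=v_1v_2=w$ and
\begin{gather*}
\Delta=u_1+u_2-v_1-v_2=(u_1-v_1)\Big(1-\frac w{u_1v_1}\Big)=(u_2-v_2)\Big(1-\frac w{u_2v_2}\Big),\\
\Omega=(u_1-u_2)(v_1-v_2)\,(\rho Q_+)(u_1)\,(\rho Q_-)(u_2)\,(\rho^{-1}\tilde Q_-)(v_1)\,(\rho^{-1}\tilde Q_+)(v_2).
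\end{gather*}
We choose circles with $R<|u_1|<|v_1|$ and $|w|>|u_1v_1|$. Then $\Delta\ne0$ on the contours, and the two exponentials can be treated separately. By \eqref{fpm},
\[
\Omega=(u_1-u_2)(v_1-v_2)\,w^{-3}(u_1/v_1)^{2m}\,\ee^{2\gamma(u_1-u_2-v_1+v_2)}\times(\text{factors holomorphic at infinity}).
\]

In the term with $\ee^{2\gamma\Delta}$ the total exponential is $\ee^{4\gamma(u_1-v_1)}$. At fixed $u_1,v_1$, the integrand is holomorphic outside the $w$-contour and is $O(w^{-2})$. This term vanishes.

In the term with $\ee^{-2\gamma\Delta}$ the total exponential is $\ee^{-4\gamma(u_2-v_2)}$. We take $u_2,v_2,w$ as variables. At fixed $u_2,v_2$ the integrand is again $O(w^{-2})$, but now the pole $w=u_2v_2$ lies outside the contour. At that pole $u_1=v_2$ and $v_1=u_2$, so
\[
\oint\frac{\dd w}{2\pi\ii}\,\frac{\Omega\,\ee^{-2\gamma\Delta}}{\Delta}
=-u_2v_2\,(u_2-v_2)\,(Q_+\tilde Q_+)(v_2)\,(Q_-\tilde Q_-)(u_2).
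\]
This proves \eqref{scal}.

The double integral in \eqref{scal} is, up to sign, the determinant of the four numbers $\oint u^jQ_\pm\tilde Q_\pm\,\dd u$, $j=0,1$. Green's formula gives $\oint[(h-\tilde h)u-(k-\tilde k)]Q_\pm\tilde Q_\pm\,\dd u=0$ for both signs. So the determinant vanishes for distinct pairs. \qed

\section{The restriction to a line and completeness}\label{line}

We now start from an arbitrary joint eigenfunction and recover (S). By Lemma \ref{entire} we can write $\psi=\sum_{n\ge0}\psi_n(\xi)t^n$ with entire $\psi_n$. All the information is contained in $\psi_0$, the restriction to the line $t=0$, $x_0=1$.

\subsection{The equation on the line}

Conjugate the separated operator:
\[
\mathcal M=\ee^{2\gamma u}\rho\,(\mathcal L-hu+k)\,\ee^{-2\gamma u}\rho^{-1}=P\partial^2+R_1\partial+R_0 ,
\]
\[
R_1=P'-4\gamma P-2G,\qquad
R_0=4\gamma^2P+4\gamma G+\frac{G^2}P-2\gamma P'-G'+\tfrac34u-\tau-hu+k .
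\]
These are polynomials, with $R_1=-4\gamma u^3+O(u^2)$ and $R_0=4\gamma(\kappa-2)u^2+O(u)$. Define
\[
\mathcal M_\kappa=P\partial^3+(R_1+\kappa P')\partial^2+\Big(R_0+\kappa R_1'+\tbinom\kappa2P''\Big)\partial
+\kappa R_0'+\tbinom\kappa2R_1''+\tbinom\kappa3P''' .
\]

\begin{lemma}\label{restr}
Let $\psi\neq0$ be a joint eigenfunction with eigenvalues $(h,k)$. Then $\mathcal M_\kappa\psi_0=0$ in the variable $\xi$. If $\psi_0=0$, then $\kappa$ is a positive integer and $\psi=\mathrm{const}\cdot t^\kappa+O(t^{\kappa+1})$ with a non-zero constant.
\end{lemma}

\Proof We have $T(u)\psi=(\tau+hu-k)\psi$ for all $u$. The only term of \eqref{factor} that lowers the degree in $t$ comes from the summand $-2\partial_t$ of $\mathsf C$. Suppose that $\psi_n$ is the first non-zero coefficient and $n\ge1$. The coefficient of $t^{n-1}$ gives $(\xi-u)\psi_n'+(\kappa-n)\psi_n=0$ for all $u$. This proves the second assertion.

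At $t=0$ one has $M_+=-\partial_\xi+2\gamma$ and $\mathsf C=-2\partial_t+\Pi\partial_\xi+b$, where
\[
\Pi=\frac{P(\xi)-P(u)}{\xi-u},\qquad
b=-4\gamma(u^2+u\xi+p)-2m\xi-\big(m+\Theta+\tfrac32\big)u-2g_0 .
\]
Put $\nu=\kappa-1$. The coefficient of $t^0$ in the eigenvalue equation is
\begin{equation}\label{t0}
2\big[(\xi-u)\psi_1'+\nu\psi_1\big]=P(\xi)\psi_0''+C_1\psi_0'+C_0\psi_0,
\end{equation}
with
\begin{align*}
C_1&=R_1(u)-2P'(u)+(\kappa+1)\Pi+(\xi-u)b,\\
C_0&=R_0(u)-R_1'(u)+6u-4\gamma u^2+\kappa b .
\end{align*}
At $u=\xi$ we have $\Pi=P'$, $\partial_u\Pi=3\xi$, and
\[
b=R_1'+4\gamma\xi^2+3(\kappa-3)\xi,\qquad \partial_ub=\tfrac12R_1''+\kappa-5 .
\]
Set $\chi=\psi_1-2\gamma\xi^2\psi_0$. Then \eqref{t0} and its $u$-derivative, taken at $u=\xi$, read
\begin{align*}
2\nu\chi&=P\psi_0''+(R_1+\nu P')\psi_0'+\Big(R_0+\nu R_1'+\tbinom\nu2P''\Big)\psi_0,\\
-2\chi'&=\Big(R_0'+\tfrac{\nu-1}2R_1''+(\nu-1)(\nu-2)\Big)\psi_0 .
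\end{align*}
Differentiate the first equation and add $\nu$ times the second. By Pascal's rule the result is $\mathcal M_\kappa\psi_0=0$. \qed

\subsection{An auxiliary fractional integral}

The Stokes multipliers $s_\pm$, the sectorial solutions $Q_\pm$, the angle $\vartheta=\arg(\gamma u)$ and the sign $\varepsilon=(-1)^{2m+1}$ are those of Appendix \ref{app}. Condition (S) is not assumed here.

\begin{lemma}\label{stokes}
Let $\kappa\notin\{0,-1,-2,\dots\}$. The entire solutions of $\mathcal M_\kappa f=0$ form a space of dimension at most one. If this space is not zero, then $s_+=0$.
\end{lemma}

\Proof To an entire solution $f$ we attach
\[
Y(u)=\sum_{j\ge0}\frac{f^{(j)}(0)}{\Gamma(j+\kappa)}\,u^{j+\kappa-1}.
\]
The function $u^{1-\kappa}Y$ is entire, and it vanishes identically only if $f$ does.

{\it Step 1: $\mathcal MY$ is a linear combination of $u^{\kappa-1},u^{\kappa-2},u^{\kappa-3}$.} Introduce symbols $\mathsf e_\lambda$, $\lambda\in\C$, with $\partial^\mu\mathsf e_\lambda=\mathsf e_{\lambda-\mu}$ and $u\,\mathsf e_\lambda=(\lambda+1)\mathsf e_{\lambda+1}$. The substitution $\mathsf e_\lambda\mapsto u^\lambda/\Gamma(\lambda+1)$ commutes with $u$ and $\partial$. Since $[\partial^\mu,u]=\mu\partial^{\mu-1}$, Leibniz's rule gives
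\[
\partial^\kappa\mathcal M\partial^{1-\kappa}=\mathcal M_\kappa+\Big(\tbinom\kappa3R_1'''+\tbinom\kappa2R_0''\Big)\partial^{-1}=\mathcal M_\kappa .
\]
The bracket vanishes because $R_1'''=-24\gamma$ and $R_0''=8\gamma(\kappa-2)$. The equation for $f$ says that $\mathcal M_\kappa\sum_jf^{(j)}(0)\mathsf e_j$ is a combination of $\mathsf e_{-1},\mathsf e_{-2},\mathsf e_{-3}$. Applying $\partial^{-\kappa}$ proves the claim.

{\it Step 2: a linear functional.} For $|u|>R$ put $U=\ee^{-2\gamma u}\rho^{-1}Y$ and $E=(\mathcal L-hu+k)U$. Both functions are multiplied by $\varepsilon$ along a large circle. By Step 1, $E=O(\ee^{-2\gamma u}u^{-m-1/2})$. The Wronskians $W_\pm=P(U'Q_\pm-UQ_\pm')$ satisfy $W_\pm'=EQ_\pm$, so
\begin{equation}\label{W}
W_+'=O(u^{-2})\quad(0\le\vartheta\le2\pi),\qquad
W_-'=O(\ee^{-4\gamma u}u^{-2m-2})\quad(|\vartheta|\le\pi).
\end{equation}
Hence $W_-$ has a limit $\Lambda(f)$ along the ray $\vartheta=0$, and $\Lambda$ is linear in $f$. On that ray, \eqref{conn} gives
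\[
W_+(\ee^{2\pi\ii}u)-W_+(u)=\varepsilon s_+W_-(u).
\]
The left side is $O(1/u)$ by \eqref{W}. Thus $s_+\Lambda(f)=0$.

{\it Step 3: $\Lambda$ is injective.} Suppose that $\Lambda(f)=0$, and let $0\le\vartheta\le\pi$. Integrate \eqref{W} from infinity along the ray $\vartheta=0$, and then along the arc of radius $|u|$. On this path $\mathrm{Re}(\gamma u')\ge\mathrm{Re}(\gamma u)$. We obtain $W_+=O(1)$ and $W_-=O(\ee^{-4\gamma u}u^{-2m-1})$. Therefore
\[
4\gamma U=W_-Q_+-W_+Q_-=O(\ee^{-2\gamma u}u^{-m-3/2}).
\]
For $-\pi\le\vartheta\le0$ the same argument applies with $\varepsilon Q_+(\ee^{2\pi\ii}u)$ in place of $Q_+(u)$. So the entire function $u^{1-\kappa}Y$ is $O(1/u)$. It vanishes, and $f=0$.

Steps 2 and 3 prove both assertions. \qed

\subsection{The completeness}

\begin{prop}\label{complete}
Every joint eigenspace of $(H,K)$ has dimension at most two. Suppose that $\kappa\notin\Z$ for some admissible $c$. Then every joint eigenvalue satisfies {\rm(S)}, and its eigenspace is spanned by $\Psi_{h,k}$.
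\end{prop}

\Proof Let $\kappa\notin\Z$. By Lemma \ref{restr}, the map $\psi\mapsto\psi_0$ embeds the eigenspace into the entire solutions of $\mathcal M_\kappa f=0$. By Lemma \ref{stokes}, the eigenspace is a line and $s_+=0$. In the antipodal model $\kappa$ becomes $\kappa+2m\notin\Z$, and the exponents of $Q_+$ and $Q_-$ are exchanged. So $s_-=0$ as well, which is (S). Proposition \ref{construct} supplies the spanning vector.

In general we may assume $m\le0$, by the antipodal symmetry. The four values of $\Theta$ add up to zero, so we can choose $c$ with $\mathrm{Re}\,\Theta\ge0$. Then $\mathrm{Re}\,\kappa\ge\frac12$. The image of $\psi\mapsto\psi_0$ has dimension at most one by Lemma \ref{stokes}, and so has its kernel by Lemma \ref{restr}. \qed

\section{The spectrum and the complete orthogonal system of eigenfunctions}\label{main}

Let $\mathcal D_m$ be the set of $g\in\C^3$ such that $\kappa\in\Z$ for all four admissible $c$. These vectors span $\C^3$, so $\mathcal D_m$ is discrete. Since $c_1,c_3$ are real and $c_2$ is imaginary, its real points are given by
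\[
g_2=0,\qquad \frac{g_1}{\sqrt{P'(a_1)}}\pm\frac{g_3}{\sqrt{P'(a_3)}}\in m+\tfrac12+\Z\quad\text{for both signs}.
\]

\begin{theorem}\label{thm}
Let $m\in\frac12\Z$, $\gamma\in\R\setminus\{0\}$ and $g\in\R^3$. Let $\Sigma$ be the set of $(h,k)\in\C^2$ that satisfy {\rm(S)}.
\begin{itemize}
\item[(i)] $\Sigma$ is the joint spectrum of $(H,K)$ on $\mathfrak h_m$. In particular it is real and discrete.
\item[(ii)] Let $g\notin\mathcal D_m$, and choose an admissible $c$ with $\kappa\notin\Z$. Then the joint spectrum is simple, and the sections $\Psi_{h,k}$, $(h,k)\in\Sigma$, form an orthogonal basis of $\mathfrak h_m$. The numbers
\[
\mathcal N_{h,k}=\frac{\sin\pi\kappa}{4\pi\gamma}\oint\!\!\oint(u_2-u_1)\,Q_+(u_1)^2Q_-(u_2)^2\,\frac{\dd u_1\dd u_2}{(2\pi\ii)^2}
\]
are not zero, and every $f\in\mathfrak h_m$ has the norm convergent expansion
\[
f=\sum_{(h,k)\in\Sigma}\frac{\Psi_{h,k}}{\mathcal N_{h,k}}\int_{S^2}f\,\Psi^\vee_{h,k}\,\dd\omega .
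\]
\item[(iii)] If $g\in\mathcal D_m$, every multiplicity is at most two.
\end{itemize}
\end{theorem}

\Proof Part (iii) is contained in Proposition \ref{complete}.

\medskip\noindent{\bf $\bullet$ The case $g\notin\mathcal D_m$.}
Propositions \ref{construct} and \ref{complete} give (i), the simplicity and the basis property. The complex conjugate of $\Psi_{h,k}$ is an eigenfunction of the dual model with the same real eigenvalues. That model has simple spectrum too, since $1-\kappa\notin\Z$. So $\Psi^\vee_{h,k}=\lambda\overline{\Psi_{h,k}}$ with $\lambda\ne0$. Proposition \ref{pairing} gives $\mathcal N_{h,k}=\lambda\|\Psi_{h,k}\|^2$, and the expansion follows.

\medskip\noindent{\bf $\bullet$ The case $g\in\mathcal D_m$: eigenvalues satisfy (S).}
Let $\Psi$ be a normalised joint eigenfunction, and let $g'\notin\mathcal D_m$ be real and close to $g$. Then
\[
\|(H(g')-h)\Psi\|^2+\|(K(g')-k)\Psi\|^2=O(|g'-g|^2).
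\]
Expanding $\Psi$ in the joint eigenbasis at $g'$, we find a joint eigenvalue there within $O(|g'-g|)$ of $(h,k)$. At this eigenvalue $s_+=s_-=0$. Let $g'\to g$ and use the continuity of $s_\pm$.

\medskip\noindent{\bf $\bullet$ The case $g\in\mathcal D_m$: points of $\Sigma$ are eigenvalues.}
The functions $s_\pm$ are entire in $(h,k,g)\in\C^5$. Their common zero set therefore has dimension at least three at each of its points, whereas $\C^2\times\mathcal D_m$ has dimension two. So a given zero $(h,k,g)$ is a limit of zeros $(h_n,k_n,g^{(n)})$ with complex $g^{(n)}\notin\mathcal D_m$.

Proposition \ref{construct} provides joint eigenfunctions $\Psi_n$ for these parameters, which we normalise in $\mathfrak h_m$. The equations $H(g^{(n)})\Psi_n=h_n\Psi_n$ and the elliptic estimate bound them in the Sobolev space of order two. A subsequence converges weakly in that space and strongly in $\mathfrak h_m$. Its limit has norm one, solves both eigenvalue equations at $(h,k,g)$, and is smooth by ellipticity. \qed

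\section{The Steklov--Lyapunov top}\label{SL}

Now let $g=0$, so that $\rho=1$ and $\kappa=\frac12-m$. The point $0$ belongs to $\mathcal D_m$ exactly when $m$ is not an integer. In that case we construct the eigenfunctions with a different cycle. By the antipodal symmetry we may take $m\ge0$.

\begin{theorem}
The joint spectrum of the quantum Steklov--Lyapunov top is the set of $(h,k)$ for which
\[
(PQ')'+\tfrac34uQ=(4\gamma^2u^3+4\gamma mu^2+hu-k)Q
\]
satisfies {\rm(S)}.
\begin{itemize}
\item[(i)] If $m$ is an integer, the spectrum is simple and Theorem {\rm\ref{thm}(ii)} applies.
\item[(ii)] If $m=n+\frac12$ with $n\in\Z_{\ge0}$, every joint eigenvalue has multiplicity two. The equation then has a non-zero entire solution $Q_0$, and
\begin{equation}\label{half}
\psi=\int_{a_1}^{a_2}\dd u_1\oint\frac{\dd u_2}{2\pi\ii}\;\Phi(u_1,u_2)\,(u_1-u_2)\,Q_0(u_1)Q_-(u_2)
\end{equation}
is a non-zero eigenfunction. Its images under the rotations by $\pi$ about the coordinate axes span the eigenspace.
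\end{itemize}
\end{theorem}

\Proof Only (ii) needs an argument. The three rotations commute with $H$ and $K$. On $\mathfrak h_m$ they anticommute with one another, because all spins are half-integers. No line is invariant under all of them. By Theorem \ref{thm}(iii), each eigenspace is thus two-dimensional, and it is spanned by the images of any of its non-zero vectors.

At each $a_i$ both exponents are zero. The local monodromy is therefore unipotent and non-trivial, and it fixes exactly the solutions holomorphic at $a_i$. By (S) the product of the three local monodromies is the identity. Two non-trivial unipotent matrices with different fixed lines have a product of trace different from $2$. So the three fixed lines coincide, and this gives $Q_0$.

Here $\kappa=-n$ and $Q_-=\ee^{-2\gamma u}u^{-n-2}f_-$. With $z=2\gamma t(\xi-u_1)$, the inner integral in \eqref{half} is
\[
t^{-n}\,\ee^{2\gamma u_1x_0}Q_0(u_1)\oint\ee^{zu_2}(u_1-u_2)u_2^{-n-2}f_-(u_2)\frac{\dd u_2}{2\pi\ii},
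\]
and the last integral is $-z^n/n!+O(z^{n+1})$. So $\psi$ is entire in $(\xi,t)$. Moreover $t^{2m}\psi$ is $t^{n+1}$ times an entire function of $(x_0,t)$. Hence $\psi$ defines an entire section. The eigenvalue equations follow as in Proposition \ref{construct}, the boundary terms being proportional to $P(a_1)=P(a_2)=0$.

It remains to show that $\psi\ne0$. With $y=\ee^{2\gamma u}Q_0$, which solves $\mathcal My=0$, we have
\[
\psi\big|_{t=0}=-\frac{(2\gamma)^n}{n!}\int_{a_1}^{a_2}(\xi-v)^ny(v)\,\dd v .
\]
Suppose that this vanishes identically. Then $\hat y(u)=\int_{a_1}^{a_2}y(v)(u-v)^{-1}\dd v$ is $O(u^{-n-2})$. The leading terms of $R_1\hat y'$ and $R_0\hat y$ cancel at that order, so $\mathcal M\hat y=O(1/u)$.

On the other hand, $\hat y-y\log\frac{u-a_1}{u-a_2}$ is entire. Since $\mathcal My=0$ and $R_1(a_i)=P'(a_i)$, the function $\mathcal M\hat y$ is entire too. Hence $\mathcal M\hat y=0$. But $\hat y$ is holomorphic at $a_3$, so it is a multiple of the entire function $y$. This contradicts its non-zero jump across $(a_1,a_2)$. \qed

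\section*{Conclusion}

The joint spectrum of the quantum Steklov--Lyapunov top and of the Rubanovsky gyrostat is the set on which the two Stokes multipliers of \eqref{sep} vanish. This holds for every monopole charge and every real gyrostatic vector. The eigenfunctions are explicit for $g\notin\mathcal D_m$ and for $g=0$. At the other points of $\mathcal D_m$ we have determined the spectrum and bounded the multiplicities, but we have obtained eigenfunctions only as limits and have not decided which levels are double. The norm formula is proved only outside $\mathcal D_m$.

\appendix

\section{Notation}

\begin{itemize}
\item $v_1,v_2,v_3$ are the Cartesian components of a vector, and $v_+,v_0,v_-$ are its products with $e_+,e_0,e_-$.
\item $\Psi$ is a section and $\psi$ is the function that represents it through \eqref{gauge}.
\item $(\kappa)_j=\kappa(\kappa+1)\cdots(\kappa+j-1)$.
\item $\oint$ is taken counterclockwise, over a circle of radius larger than $R=\max|a_i|$.
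\item $C$ denotes a constant that may change from line to line.
\end{itemize}

\section{The separated equation at infinity}\label{app}

Equation \eqref{sep} has the form
\[
Q''+\big(3u^{-1}+O(u^{-2})\big)Q'-\big(4\gamma^2+4\gamma mu^{-1}+O(u^{-2})\big)Q=0,
\]
with coefficients holomorphic for $R<|u|\le\infty$. Put $\vartheta=\arg(\gamma u)$ and fix a branch of $\log u$. By the theory of irregular singular points of rank one \cite[Chapter 7, \S\S1--2]{Ol}, there are unique solutions
\[
Q_\pm(u)=\ee^{\pm2\gamma u}u^{-3/2\pm m}\big(1+O(1/u)\big).
\]
The estimate is uniform in closed subsectors of $|\vartheta-\pi|<3\pi/2$ for $Q_+$, and of $|\vartheta|<3\pi/2$ for $Q_-$. It may be differentiated, and $P(Q_+'Q_--Q_+Q_-')=4\gamma$. These solutions are obtained by iterating a Volterra equation. The exponents do not involve $(h,k,g)$, so the iteration converges locally uniformly in these parameters, and $Q_\pm$ are entire functions of them.

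Let $\varepsilon=(-1)^{2m+1}$. Comparing dominant terms near $\vartheta=0$ and near $\vartheta=\pi$ defines the Stokes multipliers:
\begin{equation}\label{conn}
Q_+(\ee^{2\pi\ii}u)=\varepsilon Q_+(u)+s_+Q_-(u),\qquad
Q_-(\ee^{-2\pi\ii}u)=\varepsilon Q_-(u)+s_-Q_+(u).
\end{equation}
They are constant multiples of Wronskians, hence entire in $(h,k,g)$. By \eqref{conn}, condition (S) is equivalent to $s_+=s_-=0$. By the removable singularity theorem, $s_\pm=0$ holds exactly when \eqref{sep} has a non-zero solution of the form $\ee^{\pm2\gamma u}u^{-3/2\pm m}$ times a function holomorphic at infinity.

\end{document}
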